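\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Lag}{Lag}

\title{\normalsize\textbf{Monodromy of mirror stops from a repelling contact flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

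\begin{document}
\maketitle

\begin{abstract}
Barbieri, Hanlon and Hicks showed that loops of Legendrian graphs act, through Lagrangian correspondences, on the partially wrapped Fukaya category mirror to the $A_{n-1}$ singularity. We give a short proof. Each stop carries a contact vector field that repels from it, and the correspondence for a path of stops comes from flowing along these fields at high speed. The argument applies to every path that is continuous in the Hausdorff metric.
\end{abstract}

\section{Introduction}

Homological mirror symmetry identifies the derived category of a toric stack with a Fukaya category of the cotangent bundle of a torus, partially wrapped with respect to a singular Legendrian called the FLTZ stop. It also predicts that autoequivalences of the derived category arise as monodromy in a moduli space attached to the mirror. Barbieri, Hanlon and Hicks \cite{BHH} proposed to realize this monodromy by moving the stop itself, and they carried out the proposal for the $A_{n-1}$ singularity $[\CC^2/\ZZ_n]$. There the stop is a Legendrian graph. Along the interesting loops its edges collapse and reappear, so no ambient contact isotopy can follow it. This note gives a short way around that difficulty.

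\subsection{Results}

Let $X=T^*T^2$ and $Y=\partial_\infty X$. Let $\cN$ be the space, defined in \cite[Section 4]{BHH}, of liftable pointed graphs in a cylinder with $n$ faces of area one. Each $\phi\in\cN$ lifts to a stop $\Lambda_\phi\subset Y$, and the base point $\phi_n$ lifts to the FLTZ stop $\Lambda_n$. We reprove Theorem A of \cite{BHH}, in the precise form of Theorem 4.1 and Corollary 4.2 there.

\begin{mainthm}[Informal version of Theorem \ref{thm:corr} and Corollary \ref{cor:action}]\label{thm:main}
Every path $\phi^t$ in $\cN$ gives an exact Lagrangian correspondence from $(X,\Lambda_{\phi^0})$ to $(X,\Lambda_{\phi^1})$. Up to Hamiltonian isotopy avoiding the stops, it is determined by the homotopy class of the path, and concatenation becomes geometric composition. These correspondences induce an action of $\pi_1(\cN,\phi_n)$ on $H^0\cW(X,\Lambda_n)$ by exact autoequivalences.
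\end{mainthm}

The idea is not to follow the graph at all. To each stop $\Lambda$ we attach a contact vector field $V_\Lambda$ that repels from a thin neighborhood of $\Lambda$. The conditions we impose are open and convex, so a partition of unity makes $V_\Lambda$ continuous in $\Lambda$. Given a path $\gamma$ of stops, we flow along $T\,V_{\gamma(t)}$ for $T\gg0$. The repulsion is then much faster than the motion of the stop, and a point that starts away from the stop ends away from it. This is a compactness argument (Lemma \ref{lem:fast}), and each property of the correspondences follows from it in a few lines.

The proof in \cite{BHH} instead approximates the motion of the graph by strict contact isotopies. That requires thickenings of exactly prescribed area, a flux primitive along the moving graph, an extension of this primitive with uniform derivative bounds, and Hausdorff estimates for both the graph and its lift. None of these is needed here, and we never differentiate the path. We use no result of \cite{BHH} in proving Theorem \ref{thm:main}. Their inclusion of the annular braid group in $\pi_1(\cN,\phi_n)$ and their computation of its generators are separate results, which we do not revisit.

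\subsection{Related results}

Several of our ingredients come from earlier work.
\begin{itemize}
\item From \cite{BHH} we take the setting, the Reeb pushoff of a graph correspondence, and the use of Riemann maps of the faces with continuously chosen centers.
\item The closest method is that of Zhou \cite{Zhou}, who proves that sheaf categories are invariant along isotopies of Legendrians with convex tubular neighborhoods (see also \cite{Nadler}). The field $u\partial_u+Z$ below, and the use of its flow to compare nearby stops, appear there. Zhou assumes a family of flows retracting exactly onto the stops. We construct flows that do so only approximately, which is what allows arbitrary graphs and paths.
\item Ribbons of Legendrian graphs go back to Giroux \cite{Giroux}. Ganatra, Pardon and Shende show that a Liouville hypersurface and its core give the same category \cite[Section 1.1]{GPS}. Proposition \ref{prop:tube} is a variant in which the stop need not be the core. Opshtein and Schlenk \cite{OS} construct Liouville forms with poles in the faces of a suitably regular graph, and Lemma \ref{lem:exist} is in the same spirit.
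\item That a trajectory follows a slowly moving attractor is a classical principle of singular perturbation theory \cite{Hop}. We prove the case we need.
\end{itemize}

\subsection{Outline}

Section \ref{sec:ribbons} constructs the vector fields. Section \ref{sec:action} builds the correspondences and the action. Section \ref{sec:app} records two consequences.

\section{Ribbons for Legendrian lifts of embedded graphs}\label{sec:ribbons}

\subsection{Space of stops}

Put $S^1=\RR/\ZZ$ and $M=S^1\times(R^-,R^+)$, a finite cylinder with coordinates $(q_2,r)$. Let $\alpha=r\,dq_2$ and $\omega=d\alpha$. The covectors $dq_1+r\,dq_2$ form an open subset $Y_0=S^1\times M$ of $Y$. Fix a contact form $\lambda$ on $Y$ that equals $dq_1+\alpha$ on $Y_0$. Its Reeb flow preserves $Y_0$, where it translates $q_1$. Orient $M$ by $\omega$, and identify it with $\CC^*\subset\PP^1$ by an orientation-preserving diffeomorphism.

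\begin{df}
Let $\cS$ be the set of subsets $\Lambda=\{(z(x),x): x\in\Gamma\}\subset Y_0$, where
\begin{itemize}
\item $\Gamma\subset M$ is a connected finite graph with piecewise $C^1$ edges, which separates $0$ from $\infty$ and has $n+2$ faces in $\PP^1$;
\item $z\colon\Gamma\to S^1$ satisfies $z(y)-z(x)=-\int_\eta\alpha$ for every rectifiable path $\eta$ in $\Gamma$ from $x$ to $y$.
\end{itemize}
We give $\cS$ the Hausdorff metric.
\end{df}

Each face is an open disk, since $\Gamma$ is connected. We call the $n$ faces containing neither $0$ nor $\infty$ \emph{inner}. By Stokes' theorem their areas are positive integers.

Paths in $\cN$ collapse no cycles. So every graph in $\cN$ is homotopy equivalent to $\phi_n$ and contains an essential cycle of $M$, and its lift lies in $\cS$. The lift is obtained by integrating $-\alpha$ from the marked point. Hence $\phi\mapsto\Lambda_\phi$ is a continuous map $\cN\to\cS$.\footnote{We understand the edges in a family of embeddings of a fixed graph to vary continuously in $C^1$, as they do in the smooth paths and homotopies of \cite{BHH}. Continuity of the lift is all that we use about the topology of $\cN$.} It therefore suffices to work with $\cS$.

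\subsection{A defining function for the graph}

We use two classical facts about a Riemann map $\varphi$ from the unit disk onto a face $D$. For the face containing $\infty$, they are read in the chart at $\infty$.
\begin{enumerate}[(C1)]
\item Let $D_j$ be simply connected domains. Suppose that each compact subset of $D$ lies in $D_j$ for large $j$, and that each point of $\partial D$ is a limit of points of $\partial D_j$. Then the Riemann maps normalized at a point of $D$ converge locally uniformly, as do their inverses \cite[Theorem 1.8]{Pom}.
\item As $\partial D$ is a finite graph, $\varphi$ extends continuously to the closed disk and has bounded multiplicity on the circle \cite[Theorem 2.1, Proposition 2.5]{Pom}. So the boundary curve is rectifiable. By the theorem of F.\ and M.\ Riesz it is absolutely continuous, and the curves $\varphi_s(\theta)=\varphi(se^{i\theta})$ converge to it uniformly as $s\to1$, with derivatives converging in $L^1$ \cite[Theorems 3.10, 3.11, 2.6]{Duren}.
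\end{enumerate}

Choose a center in each face, taking $0$ and $\infty$ in the two faces that contain them. Define $G\colon\PP^1\to[0,1]$ to be $0$ on $\Gamma$ and $1-|\varphi^{-1}|$ on each face, where $\varphi(0)$ is the center. Put $K=\{G\le 1/2\}\subset M$. By (C2), $K$ deformation retracts radially onto $\Gamma$.

\begin{lem}\label{lem:G}
The centers can be chosen so that $G$ depends continuously on $\Lambda\in\cS$, both uniformly on $\PP^1$ and in $C^\infty$ on compact subsets of $\{0<G<1\}$.
\end{lem}

\begin{proof}
Fix $\Lambda$. Choose a closed disk in each face, with $0$ and $\infty$ in their interiors, so that the disks cover all of $M$ except for area less than one. A nearby graph misses these disks. Each of its faces contains one of them, because its inner faces have area at least one. There are $n+2$ faces and $n+2$ disks, so this matches the faces bijectively. Hausdorff convergence of graphs then gives the hypotheses of (C1) for matching faces.

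In particular, each $\Lambda$ has a neighborhood in $\cS$ over which a fixed set of $n$ points has one point in each inner face. Take a locally finite partition of unity $\{\kappa_i\}$ subordinate to such neighborhoods. Each inner face now contains finitely many points $p_i$ with weights $\kappa_i(\Lambda)$. Let its center be their hyperbolic barycenter, the unique minimizer of $\sum_i\kappa_i(\Lambda)\cosh d(p_i,\cdot)$ for the Poincar\'e metric of the face. By (C1), the centers vary continuously, and so do $\varphi$ and $\varphi^{-1}$ up to rotation. This gives the convergence of $G$ on compact subsets of the faces. It also gives convergence of the sets $\{G\ge c\}$ for $0<c<1$, and hence uniform convergence near $\Gamma$.
\end{proof}

\subsection{Ribbons and their vector fields}

For $a\in S^1$, write $|a|\le1/2$ for its distance to $0$.

\begin{df}
Let $0<\delta<1/10$. A \emph{$\delta$-ribbon} for $\Lambda$ is a smooth $S^1$-valued function $f$, defined near $K$, such that
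\begin{enumerate}[(R1)]
\item $|f-z|<\delta$ on $\Gamma$;
\item the vector field $Z$ defined by $\iota_Z\omega=\alpha+df$ satisfies $dG(Z)>0$ on $\{\delta\le G\le1/2\}$.
\end{enumerate}
A family $(\Lambda,\delta,f)$ of ribbons is \emph{continuous} if $\Lambda$ and $\delta$ vary continuously and $f$ is, locally in the parameter, a $C^\infty$-continuous family on a fixed open set containing the sets $K$.
\end{df}

A $\delta$-ribbon is also a $\delta'$-ribbon for $\delta\le\delta'<1/10$. The conditions have two further properties.
\begin{itemize}
\item They are \emph{open}: by Lemma \ref{lem:G}, a $\delta$-ribbon for $\Lambda$ is a $\delta$-ribbon for all nearby stops.
\item They are \emph{convex}. Since $K$ retracts onto $\Gamma$, the difference of two $\delta$-ribbons for $\Lambda$ has a unique real lift of absolute value less than $2\delta$ on $\Gamma$. This defines convex combinations. They satisfy (R1), and they satisfy (R2) because $Z$ is affine in $f$.
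\end{itemize}

Given a ribbon, use $u=q_1-f$ as the fiber coordinate on $S^1\times K$. Then $\lambda=du+\beta$ with $\beta=\alpha+df$. The field $u\partial_u+Z$ has Lie derivative $\lambda$ on $\lambda$, so it is the contact vector field with Hamiltonian $u$. Fix a smooth function $\chi$ equal to $1$ on $[0,2/5]$ and to $0$ on $[9/20,\infty)$. Let $V$ be the contact vector field on $Y$ with Hamiltonian $u\,\chi(|u|)\chi(G)$, where we take $u\in(-1/2,1/2]$ and extend by zero. Define
\[
\ell=\max\{G,|u|\}\ \text{ on } S^1\times K,\qquad \ell=1/2\ \text{ elsewhere}.
\]
The function $\ell$ is continuous on $Y$, and $\Lambda\subset\{\ell<\delta\}$. In a continuous family of ribbons, $\ell$ varies continuously in $C^0$ and $V$ varies continuously in $C^\infty$.

On $\{\ell<2/5\}$ we have $V=u\partial_u+Z$. There the flow $e^{-\tau V}$ multiplies $u$ by $e^{-\tau}$, and it strictly decreases $G$ wherever $G\ge\delta$. Hence
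\begin{equation}\label{eq:lyap}
\ell(e^{-\tau V}y)<\max\{\ell(y),\delta\}\qquad\text{whenever } \ell(y)\le 1/3 \text{ and } \tau>0 .
\end{equation}

We call the sets $\{\ell\le c\}$, for $\delta\le c\le1/3$, the \emph{tubes} of the ribbon, and we write $N=\{\ell\le1/3\}$ for the largest. Each tube is a neighborhood of $\Lambda$. By (R2), it is also a standard neighborhood of the Liouville hypersurface $\{u=0,\ G\le c\}$.

\begin{lem}\label{lem:exist}
Every $\Lambda\in\cS$ has $\eps$-ribbons $f_\eps$, for $0<\eps<1/10$, whose smallest tubes $P_\eps$ form a neighborhood basis of $\Lambda$. If $f$ is any $\delta$-ribbon for $\Lambda$ and $\eps$ is small enough, then $P_\eps$ lies in the largest tube of every ribbon on the segment from $f$ to $f_\eps$.
\end{lem}

\begin{proof}
In each face put $a(s)=\oint_{\varphi_s}\alpha$ for $0<s\le1$. This function is continuous by (C2) and strictly increasing by Stokes' theorem. Also $a(1)\in\ZZ$, because $\varphi_1$ is a loop in $\Gamma$. Define
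\[
g\bigl(\varphi(se^{i\theta})\bigr)=z(\varphi(1))-\int_0^\theta\varphi_s^*\alpha-\frac{\theta}{2\pi}\bigl(a(1)-a(s)\bigr)\ \in S^1 .
\]
Adding $2\pi$ to $\theta$ changes the right side by $-a(1)\in\ZZ$, so $g$ is well defined and smooth for $0<s<1$. By (C2), as $s\to1$ it converges uniformly to
\[
z(\varphi(1))-\int_0^\theta\varphi_1^*\alpha=z(\varphi(e^{i\theta})).
\]
Thus $g$ extends to a continuous function on $\{G<1\}$ that equals $z$ on $\Gamma$. For the field $Z$ associated with $g$,
\[
\omega(Z,\partial_\theta)=(\alpha+dg)(\partial_\theta)=-\frac{a(1)-a(s)}{2\pi}<0 .
\]
Since $\omega(\partial_s,\partial_\theta)>0$, we get $ds(Z)<0$. That is, $dG(Z)>0$ on all of $\{0<G<1\}$.

Let $f_\eps$ be a smoothing of $g$ with $|f_\eps-g|<\eps$ everywhere and $f_\eps=g$ on $\{G\ge\eps/2\}$. This is an $\eps$-ribbon. Its smallest tube satisfies
\[
P_\eps\subset\{G\le\eps,\ |q_1-g|\le2\eps\},
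\]
and the compact sets on the right decrease to $\Lambda$.

Finally, $f-g$ has a real lift on $K$ of absolute value less than $\delta$ on $\Gamma$. The same bound holds on $\{G\le\eps\}$ for small $\eps\le\delta$. There every function $f'$ on the segment is within $\delta$ of $g$. So $|q_1-f'|\le2\eps+\delta<1/3$ on $P_\eps$.
\end{proof}

\begin{prop}\label{prop:family}
There is a continuous family of $\delta$-ribbons $f_{\Lambda,\delta}$, indexed by $(\Lambda,\delta)\in\cS\times(0,1/10)$ and smooth in $\delta$.
\end{prop}

\begin{proof}
Take a sequence $\delta_j\to0$ in $(0,1/10)$. By Lemma \ref{lem:exist} and openness, $\cS$ is covered by open sets on each of which a single function is a $\delta_j$-ribbon. By convexity, a partition of unity on the metric space $\cS$ combines these into a continuous family $f^j_\Lambda$ of $\delta_j$-ribbons. Now combine the $f^j_\Lambda$ by a smooth partition of unity in $\delta$ subordinate to the intervals $(\delta_j,1/10)$.
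\end{proof}

\section{Transport and the action on partially wrapped Fukaya categories}\label{sec:action}

Let $\cS^I$ be the space of continuous paths in $\cS$, and let $\Lag(X^-\times X)$ be the space of exact cylindrical Lagrangians. Our parameters are a speed $T>0$ and a pushoff $\rho\in(0,1/5)$.

\begin{thm}\label{thm:corr}
There are continuous maps $\Corr_{T,\rho}\colon\cS^I\to\Lag(X^-\times X)$, depending smoothly on $(T,\rho)$, and subsets $U_{T,\rho}\subset\cS^I$, increasing with $T$, with the following properties.
\begin{enumerate}[(a)]
\item Every compact set of paths lies in $U_{T,\rho}$ for large $T$, uniformly for $\rho$ in a compact set.
\item If $\gamma\in U_{T,\rho}$, then $\Corr_{T,\rho}(\gamma)$ is an object of $\cW(X^-\times X,\gamma(0)\times\gamma(1))$.
\item If $(T_s,\rho_s)$ is a smooth path and $\gamma\in U_{T_s,\rho_s}$ for all $s$, then $\Corr_{T_s,\rho_s}(\gamma)$ is a Hamiltonian isotopy avoiding the product stop.
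\item Paths that are homotopic in $U_{T,\rho}$, relative to their endpoints, have correspondences that are Hamiltonian isotopic in the complement of the product stop.
\item If $\gamma(1)=\gamma'(0)$, there is a preferred Hamiltonian isotopy from the geometric composition $\Corr_{T,\rho}(\gamma)\circ\Corr_{T,\rho}(\gamma')$ to $\Corr_{T,\rho}(\gamma\cdot\gamma')$. It avoids the product stop $\gamma(0)\times\gamma'(1)$ whenever $\gamma$, $\gamma'$ and $\gamma\cdot\gamma'$ lie in $U_{T,\rho}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:action}
For large $T$, geometric composition with $\Corr_{T,\rho}(\gamma)$ induces an exact equivalence
\[
\cF_\gamma\colon H^0\cW(X,\gamma(0))\longrightarrow H^0\cW(X,\gamma(1)).
\]
Up to natural isomorphism, it is independent of all choices, it depends only on the homotopy class of $\gamma$, and $\cF_{\gamma\cdot\gamma'}\cong\cF_{\gamma'}\circ\cF_\gamma$. Thus $\pi_1(\cS,\Lambda)$ acts on $H^0\cW(X,\Lambda)$. Moreover, $\cF_\gamma(L_0)\cong L_1$ for every isotopy $L_t$ of exact cylindrical Lagrangian branes with $\partial_\infty L_t\cap\gamma(t)=\emptyset$.
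\end{cor}

To recover Theorem 4.1 and Corollary 4.2 of \cite{BHH}, pull back along $\cN\to\cS$, put $A=T/(1+T)$, and reparametrize $\rho$ by an increasing diffeomorphism $(0,1/5)\cong(0,\infty)$. Their outer filtration $U^\rho$ can then be taken to be the whole path space. This gives Theorem \ref{thm:main}.

\subsection{Flowing quickly along a path of ribbons}

Lift each contact Hamiltonian on $Y$ to a homogeneous Hamiltonian on $X$, and multiply it by a fixed cutoff that vanishes near the zero section. We use the same symbol for a contact flow and for the resulting cylindrical Hamiltonian flow on $X$. The flow transports gradings and orientation data. Write $w^\rho$ for the time-$\rho$ Reeb flow.

Consider a continuous path of $\delta$-ribbons $(\Lambda_t,\delta,f_t)$, for $t\in[0,1]$, with associated $\ell_t$, $V_t$ and $N_t$. Let $\Psi^T$ be the time-one flow of $T\,V_t$. For the standard concatenation of two such paths $\gamma$ and $\gamma'$, rescaling time gives
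\begin{equation}\label{eq:concat}
\Psi^{2T}_{\gamma\cdot\gamma'}=\Psi^T_{\gamma'}\circ\Psi^T_\gamma .
\end{equation}

\begin{lem}\label{lem:fast}
For all sufficiently large $T$,
\begin{equation}\label{eq:fast}
\Psi^T\bigl(\{\ell_0\ge\delta\}\bigr)\subset\{\ell_1>1/3\}.
\end{equation}
One lower bound on $T$ serves for any compact family of paths.
\end{lem}

\begin{proof}
By \eqref{eq:lyap} and compactness, there is $\eta>0$ such that
\[
\ell_t(e^{-\tau V_t}y)\le\max\{\ell_t(y),\delta\}-2\eta
\qquad\text{for all } t\in[0,1],\ \tau\in[1,2],\ \ell_t(y)\le1/3 .
\]
Let $T\ge1$, $m=\lfloor T\rfloor$ and $t_j=j/m$, so that $T/m\in[1,2]$. The field $V_t$ and the function $\ell_t$ are uniformly continuous in $t$. So, as $T\to\infty$, the backward flow of $T\,V_t$ from $t_j$ to $t_{j-1}$ becomes uniformly close to $e^{-(T/m)V_{t_j}}$, and $\ell_{t_{j-1}}$ becomes uniformly close to $\ell_{t_j}$. For large $T$, the values $b_j=\ell_{t_j}(y(t_j))$ along any trajectory $y(t)$ therefore satisfy
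\[
b_j\le1/3\quad\Longrightarrow\quad b_{j-1}\le\max\{b_j,\delta\}-\eta .
\]
If $b_m\le1/3$, induction gives $b_0\le\max\{1/3-m\eta,\ \delta-\eta\}$. This is less than $\delta$ once $m>1/(3\eta)$, which proves \eqref{eq:fast}. The same argument applies with an additional compact parameter.
\end{proof}

Condition \eqref{eq:fast} says that $\Psi^T$ moves one compact set off another, so it is open. A continuous path of time-dependent Hamiltonians whose flows satisfy such a condition can therefore be made smooth in the path parameter, keeping its endpoints and the condition. We do this without further comment.

\subsection{Constructing the correspondences}

Put $\delta=\rho/2$. Proposition \ref{prop:family} turns each $\gamma\in\cS^I$ into a path of $\delta$-ribbons. Define
\[
\Corr_{T,\rho}(\gamma)=\operatorname{graph}\bigl(\Psi^T_\gamma\circ w^\rho\bigr)\subset X^-\times X .
\]
This is continuous in $\gamma$ and smooth in $(T,\rho)$. Let $U_{T,\rho}$ be the set of paths for which \eqref{eq:fast} holds at every speed $T'\ge T$.

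The graph of a cylindrical Hamiltonian diffeomorphism $F$ is an exact cylindrical Lagrangian, with brane data transported from the diagonal. It goes to infinity in both factors at once. Hence it avoids the product stop of $P$ and $Q$ exactly when $F(P)\cap Q=\emptyset$. A smooth family of such diffeomorphisms gives an exact, hence Hamiltonian, isotopy of graphs.

\medskip\noindent\textbf{Proof of (a):} This is Lemma \ref{lem:fast}.

\medskip\noindent\textbf{Proof of (b):} On $\gamma(0)$ we have $|u|<\delta$, so on $w^\rho(\gamma(0))$ we have $\delta<u<3\delta<1/2$. Thus $w^\rho(\gamma(0))\subset\{\ell_0\ge\delta\}$. By \eqref{eq:fast}, $\Psi^T_\gamma$ sends this set into $\{\ell_1>1/3\}$, which is disjoint from $\gamma(1)$.

\medskip\noindent\textbf{Proof of (c) and (d):} Varying the parameters or the path gives a family of graphs, and (b) applies to each member.

\medskip\noindent\textbf{Proof of (e):} The geometric composition is the graph of $\Psi^T_{\gamma'}w^\rho\Psi^T_\gamma w^\rho$. First deform it through the graphs of
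\[
\Psi^T_{\gamma'}\,w^{s\rho}\,\Psi^T_\gamma\,w^\rho,\qquad s \text{ from } 1 \text{ to } 0 .
\]
By \eqref{eq:concat}, this ends at $\Corr_{2T,\rho}(\gamma\cdot\gamma')$. Then lower the speed from $2T$ to $T$. The second stage avoids the stop by (c). For the first, note that $w^{s\rho}$ changes $\ell$ by at most $\rho$, and that $1/3-\rho>\delta$. Hence
\begin{equation}\label{eq:reeb}
w^{s\rho}\bigl(\{\ell>1/3\}\bigr)\subset\{\ell\ge\delta\}\qquad\text{for } s\in[0,1].
\end{equation}
Writing $\ell_2$ for the function at $\gamma'(1)$, the four maps give
\[
\gamma(0)\longrightarrow\{\ell_0\ge\delta\}\longrightarrow\{\ell_1>1/3\}\longrightarrow\{\ell_1\ge\delta\}\longrightarrow\{\ell_2>1/3\},
\]
and the last set misses $\gamma'(1)$. (A smoothly reparametrized concatenation differs from the standard one by a straight-line homotopy of parametrizations, which is covered by (a) and (d).) This proves Theorem \ref{thm:corr}. \qed

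\subsection{From tubes to stops}

For closed $P\subset Y$, abbreviate $\cW(X,P)$ to $\cW(P)$. We take it to be closed under cones, so that $A_\infty$ functors induce exact functors on $H^0$. We need three general properties of these categories.
\begin{enumerate}[(W1)]
\item If $F$ is a cylindrical Hamiltonian diffeomorphism and $F^{-1}(Q)\subset P$, then $L\mapsto F(L)$ defines a functor $F_*\colon\cW(P)\to\cW(Q)$, compatibly with composition \cite[Section 1.1]{GPS}. For $F=\mathrm{id}$ we write $\iota_{P,Q}$.
\item If $P$ and $Q$ are tubes and $F_s$ is an isotopy of such maps, then $(F_0)_*\cong(F_1)_*$. This is \cite[Proposition 2.10]{Sylvan}, which says that isotopic inclusions of Liouville sectors induce isomorphic functors. It applies because stopping at a standard neighborhood of a Liouville hypersurface is equivalent to passing to the complementary sector \cite[Section 1.1]{GPS}.
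\item If $P_1\supset P_2\supset\cdots$ have intersection $Q$ and every $\iota_{P_j,P_{j+1}}$ is an equivalence, then so is $\iota_{P_1,Q}$. Indeed, the cohomology of a morphism complex is a direct limit over wrappings in the complement of the stop. By compactness, each Lagrangian, wrapping, or homotopy of wrappings that avoids $Q$ avoids some $P_j$.
\end{enumerate}

\begin{lem}\label{lem:transport}
For a path of $\delta$-ribbons and large $T$, the functor $\Psi^T_*\colon\cW(N_0)\to\cW(N_1)$ is an equivalence. Up to isomorphism it is independent of $T$, depends only on the homotopy class of the path, and respects concatenation. If a tube $P$ lies in every $N_t$, then
\begin{equation}\label{eq:under}
\iota_{N_1,P}\circ\Psi^T_*\cong\iota_{N_0,P}.
\end{equation}
\end{lem}

\begin{proof}
The functor is defined by \eqref{eq:fast} and (W1). Independence of $T$ and homotopy invariance follow from Lemma \ref{lem:fast} and (W2). Compatibility with concatenation then follows from \eqref{eq:concat}. A constant path gives the identity functor by (W2), because $e^{-\tau V}(N)\subset N$ for all $\tau\ge0$. So the reversed path gives an inverse.

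For \eqref{eq:under}, apply Lemma \ref{lem:fast} to the compact family of initial segments $t\mapsto(\Lambda_{st},\delta,f_{st})$, for $s\in[0,1]$. Since $P\subset N_s$, each gives a functor $\cW(N_0)\to\cW(P)$. These are isomorphic by (W2). At $s=1$ we get the left side of \eqref{eq:under}. At $s=0$ the path is constant and we get the right side.
\end{proof}

\begin{prop}\label{prop:tube}
If $P$ is a tube of a ribbon for $\Lambda$, then $\iota_{P,\Lambda}$ is an equivalence.
\end{prop}

\begin{proof}
Let $N$ be the largest tube of the same ribbon $f$. By \eqref{eq:lyap}, the flow $e^{-\tau V}$ maps each of $N$ and $P$ into itself for all $\tau\ge0$. For large $\tau$ it maps $N$ into $P$, by Lemma \ref{lem:fast} for a constant path. Then $(e^{\tau V})_*\colon\cW(P)\to\cW(N)$ is inverse to $\iota_{N,P}$ by (W2). So $\iota_{N,P}$ is an equivalence, and it suffices to treat $\iota_{N,\Lambda}$.

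Take $f_\eps$ and $P_\eps$ from Lemma \ref{lem:exist}, with $\eps$ small, and let $N_\eps$ be the largest tube of $f_\eps$. The segment from $f$ to $f_\eps$ is a path of $\delta$-ribbons whose largest tubes all contain $P_\eps$. By \eqref{eq:under},
\[
\iota_{N,P_\eps}\cong\iota_{N_\eps,P_\eps}\circ\Psi^T_* .
\]
The first factor on the right is an equivalence by the previous paragraph, and the second by Lemma \ref{lem:transport}. Thus $\iota_{N,P_\eps}$ is an equivalence for all small $\eps$. Since the $P_\eps$ form a neighborhood basis of $\Lambda$, we can choose a nested sequence of them and apply (W3).
\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor:action}:}
Let $\gamma\in U_{T,\rho}$. By \eqref{eq:reeb} and \eqref{eq:fast}, each map $\Psi^T_\gamma w^{s\rho}$ with $s\in[0,1]$ sends the complement of $N_0$ into the complement of $N_1$. So geometric composition with the correspondence, $L\mapsto\Psi^T_\gamma w^\rho(L)$, is a functor $\cW(N_0)\to\cW(N_1)$. It is isomorphic to $(\Psi^T_\gamma)_*$ by (W2). Using Proposition \ref{prop:tube}, define
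\[
\cF_\gamma=\iota_{N_1,\gamma(1)}\circ(\Psi^T_\gamma w^\rho)_*\circ\iota_{N_0,\gamma(0)}^{-1}.
\]
By Lemma \ref{lem:transport}, this is an equivalence that is independent of $T$, invariant under homotopy, and compatible with concatenation. This gives the action.

The remaining claims follow from a local formula. Let $P$ be any tube around $\Lambda=\gamma(0)$ that is contained in $\{\ell_0<1/3\}$. If $\gamma$ stays close enough to $\Lambda$, then $\gamma(t)\subset P\subset N_t$ for all $t$. Compose \eqref{eq:under} with $\iota_{P,\gamma(1)}$ and cancel $\iota_{N_0,P}$, which is an equivalence by Proposition \ref{prop:tube}. We obtain
\begin{equation}\label{eq:local}
\cF_\gamma\cong\iota_{P,\gamma(1)}\circ\iota_{P,\Lambda}^{-1}.
\end{equation}
Tubes can be arbitrarily small, so one $P$ serves for any two choices of $\rho$, centers, ribbons and cutoffs. The two resulting functors therefore agree on short paths from $\Lambda$. Similarly, given $L_t$, choose $P$ disjoint from $\partial_\infty L_0$. For small $t$ we have $L_0\cong L_t$ in $H^0\cW(P)$, so \eqref{eq:local} sends $L_0$ to $L_t$. Both statements hold near every point of an arbitrary path. Since the functors compose and $[0,1]$ is connected, they hold for the whole path. \qed

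\section{Applications}\label{sec:app}

Restricting the action along the inclusion of \cite[Theorem B]{BHH} gives their action of the annular braid group on $H^0\cW(X,\Lambda_n)$. When a path of stops is induced by an ambient contact isotopy, as the annular rotation is, the last part of Corollary \ref{cor:action} shows that $\cF_\gamma$ acts on Lagrangians by the lift of that isotopy.

The definition of $\cS$ allows inner faces of any positive integer area. Theorem \ref{thm:corr} and Corollary \ref{cor:action} therefore apply unchanged to the stops for partial resolutions in \cite[Section 5.4]{BHH}, with $n$ replaced by the number of inner faces.

\end{document}
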